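# A symmetric formula for the Askey–Wilson moments and a proof of the second Kim–Stanton positivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give finite formulas for all Askey–Wilson mixed moments in which every term is symmetric in $a,b,c,d$ and, after the denominator is cleared, polynomial in $a,b,c,d,q$. We use them to prove the conjecture of Kim and Stanton on $\mu_n(a,b,q^i/a,q^j/b;q)$. The result holds with a smaller normalizing factor, extends to mixed moments, and gives unimodal coefficients. We also extend Cho's recent solution of their other conjecture from two parameters to four.

## 1. Introduction

### Notation

Write $(y)_n=(y;q)_n$, $(y,y')_n=(y)_n(y')_n$ and $[n]=(1-q^n)/(1-q)$. Bracketed arrays are $q$-multinomial coefficients. Put $E=abcd$ and $X=2x=z+z^{-1}$.

The Askey–Wilson polynomials $P_k=P_k(X;a,b,c,d)$, monic in $X$, are symmetric in $a,b,c,d$ and satisfy
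$$XP_k=P_{k+1}+(a+a^{-1}-A_k-C_k)P_k+A_{k-1}C_kP_{k-1},\tag{1}$$
where
$$A_k=\frac{(1-abq^k)(1-acq^k)(1-adq^k)(1-Eq^{k-1})}{a(1-Eq^{2k-1})(1-Eq^{2k})},$$
$$C_k=C_k(a;b,c,d)=\frac{a(1-q^k)(1-bcq^{k-1})(1-bdq^{k-1})(1-cdq^{k-1})}{(1-Eq^{2k-2})(1-Eq^{2k-1})}.$$

The *mixed moments* are defined by $X^n=\sum_\ell\sigma_{n,\ell}P_\ell$. In particular, $\sigma_{n,0}=2^n\mu_n(a,b,c,d;q)$, where $\mu_n$ is the $n$th moment.

### Previous results

**Formulas.** Corteel, Stanley, Stanton and Williams [CSSW] gave a double sum for $\mu_n$. Kim and Stanton [KS] found three kinds of formula (we use the arXiv numbering):

- formulas that are polynomial but not visibly symmetric (Theorems 5.2 and 5.8);
- a formula with both properties, but only for $d=0$ (Theorem 2.3);
- a symmetric formula for all parameters, which needs an auxiliary parameter and has what they call the "defect" of negative powers of $q$ (Theorem 2.10).

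They treated mixed moments in [KS2]. A symmetric representation by nonterminating series appears in [CC], and a combinatorial proof of the symmetry in [CJKK].

**Positivity.** Kim and Stanton proved that $[n+1]!\,2^n\mu_n(a,b,q/a,q/b;q)$ has nonnegative coefficients [KS, Corollary 5.9]. They made two conjectures.

- *Conjecture 1.* $4^n(qa^2c^2;q^2)_n\,\mu_{2n}(a,-a,c,-c;q)/(1-q)^n$ has nonnegative coefficients.
- *Conjecture 2.* $[n+i+j-1]!\,2^n\mu_n(a,b,q^i/a,q^j/b;q)$ is a Laurent polynomial in $a,b$ and a polynomial in $q$, with nonnegative coefficients.

Cho [C] proved Conjecture 1 in November 2026, with mixed and multivariate versions, for the two-parameter family $(a,-a,c,-c)$. To my knowledge, Conjecture 2 has remained open for positive $i,j$ except when $i=j=1$.

### New results

Let $B_{n,k}=\binom{n}{(n-k)/2}-\binom{n}{(n-k)/2-1}$ if $0\le k\le n$ and $k\equiv n\pmod 2$, and let $B_{n,k}=0$ otherwise. Define
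$$N_{n,k}(\theta)=\sum_{\text{paths}}\ \prod_{\text{down steps}}[y]\,(1+\theta q^{u}).\tag{2}$$
The sum is over paths with $n$ steps $\pm1$ from height $0$ to height $k$ that never go below $0$. For each down step, $y$ is its starting height and $u$ is the number of up steps after it.

**Theorem 1.** *Let $0\le\ell\le n$ and $Y=q^{2\ell}E$. For $e\in\{a,b,c,d\}$ put $\langle e\rangle_m=\prod_{h=0}^{m-1}(e-q^{\ell+h}E/e)$, and let*
$$G_s=\sum_{s_1+s_2+s_3+s_4=s}\begin{bmatrix}s\\ s_1,s_2,s_3,s_4\end{bmatrix}\langle a\rangle_{s_1}\langle b\rangle_{s_2}\langle c\rangle_{s_3}\langle d\rangle_{s_4}.$$
*Then, with all summation indices nonnegative,*
$$\sigma_{n,\ell}=\sum_{s+2r=n-\ell}(1-q)^r\,N_{n,\ell+s}(q^\ell E)\begin{bmatrix}\ell+s\\ \ell\end{bmatrix}\frac{G_s}{(Y)_s\,(Yq^{s+1})_r}\tag{3}$$
*and*
$$\sigma_{n,\ell}=\sum_{s,r}B_{n,\ell+s+2r}\begin{bmatrix}\ell+s+r\\ \ell,s,r\end{bmatrix}\frac{G_s\prod_{h=1}^r(q^\ell E-q^h)}{(Y)_s\,(Yq^{s+1})_r}.\tag{4}$$
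*After multiplication by $(Y)_{n-\ell}$, every term of either sum lies in $\mathbb Z[a,b,c,d,q]$ and is symmetric in $a,b,c,d$.*

For $\ell=0$ and $c=d=0$, formula (4) reduces to Josuat-Vergès's $q$-trinomial formula [KS, Corollary 2.4].

**Theorem 2.** *Let $i,j\ge1$, $0\le \ell\le n$, $c=q^i/a$ and $d=q^j/b$. Put*
$$M=i+j+2\ell,\qquad \Pi=[M][M+1]\cdots[M+n-\ell-1],\qquad \Delta=\deg_q\Pi .$$

*(a) $\Pi\,\sigma_{n,\ell}\in\mathbb N[a^{\pm1},b^{\pm1},q]$. It is given by the subtraction-free formula (10) below.*

*(b) With $q=v^2$, $a=v^iv_1$ and $b=v^jv_2$, the Laurent polynomial $v^{-\Delta}\Pi\,\sigma_{n,\ell}$ is the character of a representation of $SL_2\times SL_2\times SL_2$. Consequently, the coefficient of each monomial in $a,b$ in $\Pi\,\sigma_{n,\ell}$ is a palindromic unimodal polynomial in $q$.*

*(c) If $\max(i,j)\ge n$, no product of $q$-integers of total degree less than $\Delta$ clears the denominator of $\sigma_{n,\ell}$.*

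For $\ell=0$ we have $[n+i+j-1]!=[i+j-1]!\,\Pi$. So **part (a) proves Conjecture 2**, and shows that the factor $[i+j-1]!$ in it is unnecessary.

Our third result extends Cho's formulas to four parameters. Put $\varphi=(1-az)(1-a/z)=1+a^2-aX$. For $\varepsilon\in\{0,1\}$, define $Q^\varepsilon_k$ and $m^\varepsilon_{n,k}$ by
$$Q^\varepsilon_k=(-a)^kP_k(X;q^\varepsilon a,b,c,d),\qquad \varphi^n=\sum_k m^\varepsilon_{n,k}Q_k^\varepsilon .$$
For a partition $\lambda$ with at most $p$ parts, let
$$\mathcal M^\varepsilon_\lambda=\det\big(m^\varepsilon_{\lambda_r+p-r,\;p-s}\big)_{r,s=1}^p .$$
This is the Koornwinder moment at $t=q$ of the Schur polynomial $s_\lambda(\varphi(X_1),\dots,\varphi(X_p))$; see [CW]. Finally, set
$$w_{2k}(c)=(1-ac)(1-abq^k)(1-adq^k),\qquad w_{2k+1}(c)=a(a-c)(1-q^{k+1})(1-bdq^k).$$

**Theorem 3.** *For the cell $\square$ of $\lambda$ in row $r$ and column $s$, put $\kappa(\square)=2p-2+\varepsilon+s-r$. For all parameters $a,b,c,d$,*
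$$\mathcal M^\varepsilon_\lambda\prod_{\square\in\lambda}\big(1-Eq^{\kappa(\square)}\big)=\sum_T\prod_{\square\in\lambda}w_{\kappa(\square)-T(\square)}\big(q^{T(\square)}c\big),$$
*where $T$ ranges over semistandard tableaux of shape $\lambda$ with $0\le T(\square)\le\kappa(\square)$.*

Section 7 recovers Cho's positivity from Theorem 3. It also proves the leading homogeneous part of a conjecture of Rains, for every partition.

**Sources of the ideas.** Passing through an intermediate orthogonal basis is the method of [KS, KS2], where the basis is $q$-Hermite. The new step is to use Rogers polynomials whose parameter is tied to $abcd$, so that Rahman's integral applies. The recurrences with a shifted parameter in Sections 3 and 6 are of the kind introduced by Cho [C], who also used nonintersecting paths.

## 2. Classical facts

Let $L$ be the linear functional with $L(P_k)=\delta_{k0}$. For $0<q<1$ and $a,b,c,d\in(-1,1)$, it is integration against the normalized Askey–Wilson weight on $-2\le X\le2$. The identities we prove are rational in the parameters, so it suffices to prove them in this range.

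The monic Rogers polynomials $R_k(\theta)=R_k(X;\theta)$ are defined by
$$F_\theta(t):=\frac{(\theta tz,\theta t/z)_\infty}{(tz,t/z)_\infty}=\sum_{k\ge0}\frac{(\theta)_k}{(q)_k}R_k(\theta)\,t^k .$$
The Askey–Wilson operator is
$$Df=\frac{f|_{z\to q^{1/2}z}-f|_{z\to q^{-1/2}z}}{(q^{1/2}-q^{-1/2})(z-z^{-1})}.$$
Put $\{k\}=q^{-(k-1)/2}[k]$. We use the following published results.

**(F1)** Rahman's integral [GR, (6.4.1)], divided by the Askey–Wilson integral. For $|t|<1$,
$$L\big(F_E(t)\big)=\prod_{e\in\{a,b,c,d\}}\frac{(Et/e)_\infty}{(et)_\infty}.$$

**(F2)** The lowering relations [KLS, §§14.1, 14.10.1]:
$$DP_k(X;a,b,c,d)=\{k\}P_{k-1}(X;q^{1/2}a,q^{1/2}b,q^{1/2}c,q^{1/2}d),$$
$$DR_k(\theta)=\{k\}R_{k-1}(q\theta).$$

**(F3)** The Rogers recurrence [KLS, §14.10.1]:
$$XR_k(\theta)=R_{k+1}(\theta)+\eta_kR_{k-1}(\theta),\qquad \eta_k=\frac{(1-q^k)(1-\theta^2q^{k-1})}{(1-\theta q^{k-1})(1-\theta q^k)}.$$

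**(F4)** The $R_m(q)$ are Chebyshev polynomials of the second kind, so $X^n=\sum_mB_{n,m}R_m(q)$. Rogers's connection formula [GR, §7.6] gives
$$R_m(q)=\sum_{k+2r=m}\begin{bmatrix}k+r\\ r\end{bmatrix}\frac{\prod_{h=1}^r(\theta-q^h)}{(\theta q^{k+1})_r}R_k(\theta).$$

**(F5)** A special case of the Askey–Wilson connection formula [AW, (6.4)]:
$$P_k(X;a,b,c,d)=P_k(X;qa,b,c,d)-C_k(a;b,c,d)\,P_{k-1}(X;qa,b,c,d).$$

## 3. Powers of $X$ in the Rogers basis

The next lemma also follows from Cho's recurrence [C, Theorem 1] by specializing to the Rogers case and cancelling a factor. We give a direct proof.

**Lemma 4.** *For $n\ge0$,*
$$X^n=\sum_{k+2r=n}\frac{(1-q)^rN_{n,k}(\theta)}{(\theta q^{k+1})_r}\,R_k(\theta).$$

*Proof.* The definition of $F_\theta$ gives
$$F_\theta(t)=(1-\theta tX+\theta^2t^2)F_{q\theta}(t),\qquad F_\theta(qt)=(1-tX+t^2)F_{q\theta}(t).$$
Hence $F_\theta(t)-\theta F_\theta(qt)=(1-\theta)(1-\theta t^2)F_{q\theta}(t)$. Comparing coefficients of $t^k$,
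$$R_k(\theta)=R_k(q\theta)-\zeta_kR_{k-2}(q\theta),\qquad \zeta_k=\frac{\theta(1-q^k)(1-q^{k-1})}{(1-\theta q^{k-1})(1-\theta q^k)}.\tag{5}$$

Write $X^n=\sum_k\rho_{n,k}(\theta)R_k(\theta)$, with $\rho_{n,-1}=0$. By (F3) and (5), for $k\ge0$,
$$\rho_{n+1,k}(\theta)=\rho_{n,k-1}(\theta)+\eta_{k+1}\rho_{n,k+1}(\theta),$$
$$\rho_{n,k-1}(q\theta)=\rho_{n,k-1}(\theta)-\zeta_{k+1}\rho_{n,k+1}(\theta).$$
The second equation holds at $k=0$ because $\zeta_1=0$. Subtract it from the first and use
$$1-\theta^2q^k+\theta(1-q^k)=(1+\theta)(1-\theta q^k).$$
This gives
$$\rho_{n+1,k}(\theta)=\rho_{n,k-1}(q\theta)+\frac{(1+\theta)(1-q^{k+1})}{1-\theta q^{k+1}}\,\rho_{n,k+1}(\theta).\tag{6}$$

Now classify the paths in (2) by their last step. Appending an up step increases every $u$ by one. Appending a down step from height $k+1$ contributes the factor $[k+1](1+\theta)$. Thus
$$N_{n+1,k}(\theta)=N_{n,k-1}(q\theta)+[k+1](1+\theta)N_{n,k+1}(\theta).$$
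It follows that the claimed coefficients also satisfy (6). They agree with $\rho_{n,k}$ at $n=0$, and therefore for all $n$. ∎

## 4. Proof of Theorem 1

By the $q$-binomial theorem,
$$\sum_{s\ge0}\frac{G_s}{(q)_s}t^s=\prod_{e\in\{a,b,c,d\}}\frac{(q^\ell Et/e)_\infty}{(et)_\infty}.\tag{7}$$

Let $L'$ be the Askey–Wilson functional with parameters $q^{\ell/2}a,\dots,q^{\ell/2}d$. Their product is $Y$. By (F1), $L'(F_Y(t))$ is the right side of (7) with $t$ replaced by $q^{\ell/2}t$. For small $t$, the series $F_Y(t)$ converges uniformly on $-2\le X\le 2$. We may therefore compare coefficients and obtain
$$L'\big(R_s(Y)\big)=q^{\ell s/2}\frac{G_s}{(Y)_s}.$$

If $f=\sum_kf_kP_k$, then (F2) gives $L'(D^\ell f)=\{1\}\{2\}\cdots\{\ell\}\,f_\ell$. Take $f=R_{\ell+s}(q^\ell E)$. By (F2) again,
$$D^\ell f=\{s+1\}\cdots\{s+\ell\}\,R_s(Y).$$
Also,
$$\frac{\{s+1\}\cdots\{s+\ell\}}{\{1\}\cdots\{\ell\}}=q^{-\ell s/2}\begin{bmatrix}\ell+s\\ \ell\end{bmatrix}.$$
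Therefore
$$\text{the coefficient of }P_\ell\text{ in }R_{\ell+s}(q^\ell E)\text{ is }\begin{bmatrix}\ell+s\\ \ell\end{bmatrix}\frac{G_s}{(Y)_s}.\tag{8}$$

Expand $X^n$ by Lemma 4 with $\theta=q^\ell E$, and take the coefficient of $P_\ell$. Only terms with $k=\ell+s\ge\ell$ contribute, and for these $\theta q^{k+1}=Yq^{s+1}$. So (8) gives (3). Expanding by (F4) instead gives (4).

In both formulas the numerator of each term is a polynomial with integer coefficients, symmetric in $a,b,c,d$. The denominator is a product of distinct factors $1-Yq^h$ with $h\ge 0$. The largest $h$ is $s-1$ if $r=0$, and $s+r$ if $r\ge1$. In both cases
$$h\le s+2r-1\le n-\ell-1.$$
Hence the denominator divides $(Y)_{n-\ell}$. ∎

## 5. Proof of Theorem 2

### Part (a)

We have $ac=q^i$, $bd=q^j$, $Y=q^M$ and $q^\ell E=q^{M-\ell}$. The numerator of (7) is
$$(q^{j+\ell}ct,\;q^{j+\ell}at,\;q^{i+\ell}dt,\;q^{i+\ell}bt)_\infty .$$
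The product in (7) thus becomes finite, and $G_s=(q)_sH_s$, where
$$\sum_{s\ge0}H_st^s=\frac1{(at,ct)_{j+\ell}\,(bt,dt)_{i+\ell}}.$$
In other words, $H_s$ is the complete homogeneous symmetric polynomial of degree $s$ in the monomials
$$aq^h,\ \ q^{i+h}/a\quad(0\le h<j+\ell),\qquad bq^h,\ \ q^{j+h}/b\quad(0\le h<i+\ell).$$

For $s+2r=n-\ell$, factor $\Pi$ as
$$\Pi=\big([M]\cdots[M+s-1]\big)\cdot\big([M+s+1]\cdots[M+s+r]\big)\cdot\Lambda_{s,r}.\tag{9}$$
Here $\Lambda_{s,0}=1$, and for $r\ge1$,
$$\Lambda_{s,r}=[M+s]\prod_{g=1}^{r-1}[M+s+r+g].$$

All powers of $1-q$ in (3) now cancel, leaving
$$\Pi\,\sigma_{n,\ell}=\sum_{s+2r=n-\ell}N_{n,\ell+s}(q^{M-\ell})\;\Lambda_{s,r}\;\frac{[\ell+s]!}{[\ell]!}\;H_s.\tag{10}$$
Every factor on the right lies in $\mathbb N[a^{\pm1},b^{\pm1},q]$. This proves (a).

### Part (b)

Let $V_m$ be the $m$-dimensional irreducible representation of $SL_2$. Its character is $\chi_m=v^{1-m}[m]$; we also put $\chi_0=0$.

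Say that a Laurent polynomial in $v,v_1,v_2$ has *type $\nu$* if it is $v^\nu$ times the character of a representation of $SL_2^3$. Types add under multiplication, and a sum of polynomials of type $\nu$ has type $\nu$. We need three examples.

1. $[m]$ has type $m-1=\deg_q[m]$.

2. If $0\le f\le m$, then $(1+q^f)[m]$ has type $f+m-1$, because
$$(1+q^f)[m]=[m+f]+q^f[m-f]=v^{m+f-1}(\chi_{m+f}+\chi_{m-f}).$$

3. $H_s$ has type $s(M-\ell-1)$. Indeed, the monomials listed in part (a) are $v^{M-\ell-1}$ times the weights of
$$W=(V_{j+\ell}\boxtimes V_2\boxtimes V_1)\oplus(V_{i+\ell}\boxtimes V_1\boxtimes V_2).$$
So $v^{-s(M-\ell-1)}H_s$ is the character of $\operatorname{Sym}^sW$.

Fix $s$ and $r$ in (10). By examples 1 and 3, $\frac{[\ell+s]!}{[\ell]!}H_s$ has type
$$\sum_{h=0}^{s-1}(M+h-1)=\deg_q\big([M]\cdots[M+s-1]\big).\tag{11}$$

Next fix a path contributing to $N_{n,\ell+s}(q^{M-\ell})$. It has $r$ down steps and $\ell+s+r$ up steps. Let $y_g,u_g$ be the statistics of its $g$th down step. That step is preceded by $y_g+g-1$ up steps, so
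$$y_g+u_g=\ell+s+r-g+1.$$
Its weight is $[y_g](1+q^{f_g})$ with $f_g=M-\ell+u_g$. Hence
$$(y_g-1)+f_g=M+s+r-g,\qquad\text{and so}\qquad 0\le f_g\le M+s+r-g.$$

Pair $1+q^{f_r}$ with the factor $[M+s]$ of $\Lambda_{s,r}$. For $g<r$, pair $1+q^{f_g}$ with the factor $[M+s+r+g]$. Example 2 applies to every pair. So the weight of the path times $\Lambda_{s,r}$ has type
$$\sum_{g=1}^r(M+s+r-g)+\deg_q\Lambda_{s,r}=\deg_q\big([M+s+1]\cdots[M+s+r]\,\Lambda_{s,r}\big).\tag{12}$$

By (9), the types (11) and (12) add up to $\Delta$, whatever $s$, $r$ and the path are. Thus $\Pi\,\sigma_{n,\ell}$ has type $\Delta$.

The coefficient of a fixed monomial in $a,b$ is therefore a power of $v$ times a nonnegative integer combination of the $\chi_m$. It is a polynomial in $q=v^2$, so all the $m$ that occur have the same parity. It is then a sum of polynomials $q^h[m]$ with a common centre of symmetry. Such a sum is palindromic and unimodal.

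### Part (c)

By symmetry, assume $i\ge n$. Only the term $r=0$ of (10) contributes to $a^{n-\ell}b^0$. The coefficient of this monomial in $\sigma_{n,\ell}$ is
$$\frac1\Pi\,\frac{[n]!}{[\ell]!}\begin{bmatrix}j+n-1\\ n-\ell\end{bmatrix}.$$
Both $n$ and $j+n-1$ are less than $M$. So this coefficient has a pole at the primitive $k$th roots of unity for each $k$ in
$$I=\{M,\dots,M+n-\ell-1\}\subset[M,2M).$$
If a product of $q$-integers clears the denominator, then each $k\in I$ divides $m$ for some factor $[m]$.

Suppose $m$ has $t\ge1$ divisors in $I$, the largest being $k_0$. The corresponding quotients are distinct integers in $[m/k_0,\,2m/k_0)$, so $t\le m/k_0$. The sum of these divisors is thus at most $tk_0\le m$. Hence
$$\deg_q[m]=m-1\ge\sum_{k\in I,\ k\mid m}(k-1).$$
Summing over the factors, the total degree is at least $\sum_{k\in I}(k-1)=\Delta$. ∎

**Example.** For $n=2$, $\ell=0$, $i=2$ and $j=1$, formula (10) reads
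$$[3][4]\cdot4\mu_2=[2]\,h_2(a,\,q^2/a,\,b,\,qb,\,q/b,\,q^2/b)+[6],$$
where $h_2$ is the complete symmetric polynomial. The coefficient of $a^0b^0$ is $1+2q+5q^2+5q^3+2q^4+q^5$.

**Remark.** Theorem 2 does not extend to minors of $(\sigma_{n,\ell})$. For $i=j=1$, formula (10) shows that the coefficient of $a^0b^0$ in $\sigma_{2,1}\sigma_{1,0}-\sigma_{2,0}$ is
$$\frac{4q}{1+q^2}-\frac{(1+q)^2}{[3]}.$$
This equals $-1$ at $q=0$ and $2/3$ at $q=1$. No product of $q$-integers can therefore give it coefficients of one sign.

## 6. Proof of Theorem 3

**Step 1: a recurrence.** Equations (1) and (F5) become
$$\varphi Q^0_k=Q^0_{k+1}+a(A_k+C_k)Q^0_k+a^2A_{k-1}C_kQ^0_{k-1},\qquad Q^0_k=Q^1_k+aC_kQ^1_{k-1}.$$
Since $C_0=0$, induction on $k$ gives $\varphi Q^1_k=Q^0_{k+1}+aA_kQ^0_k$. Comparing coefficients,
$$m^0_{n+1,k}=m^1_{n,k-1}+aA_k\,m^1_{n,k},\qquad m^1_{n,k}=m^0_{n,k}+aC_{k+1}\,m^0_{n,k+1}.\tag{13}$$

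We now display the dependence on $c$. Applying (F5) to the parameter $c$ gives
$$m^\varepsilon_{n,k}(qc)=m^\varepsilon_{n,k}(c)+aC_{k+1}(c;q^\varepsilon a,b,d)\,m^\varepsilon_{n,k+1}(c).\tag{14}$$
This also holds for $k=-1$, where both sides vanish.

Direct expansion shows that
$$(1-acq^k)(1-Eq^{k-1})-ac(1-q^k)(1-bdq^{k-1})=(1-ac)(1-Eq^{2k-1}),$$
$$a(1-bcq^k)(1-cdq^k)-c(1-abq^k)(1-adq^k)=(a-c)(1-Eq^{2k}).$$
These identities give, respectively,
$$aA_k-aC_k(c;qa,b,d)=\frac{w_{2k}(c)}{1-Eq^{2k}},$$
$$aC_{k+1}(a;b,c,d)-aC_{k+1}(c;a,b,d)=\frac{w_{2k+1}(c)}{1-Eq^{2k+1}}.$$

Put $S_{2n+\varepsilon,\,2k+\varepsilon}=m^\varepsilon_{n,k}$, and $S_{N,K}=0$ when $N-K$ is odd. Use (14) to replace the first term on the right of each equation in (13). The two equations merge into
$$S_{N+1,K}(c)=S_{N,K-1}(qc)+\frac{w_K(c)}{1-Eq^K}\,S_{N,K+1}(c),\tag{15}$$
with $S_{0,K}=\delta_{K0}$ and $S_{N,-1}=0$.

**Step 2: lattice paths.** Consider the lattice points $(x,u)$ with $0\le u\le x$. Give each north step weight $1$. Give the east step leaving $(x,u)$ the weight
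$$\frac{w_{x-u}(q^uc)}{1-Eq^x}.$$
Replacing $c$ by $q^uc$ replaces $E$ by $q^uE$. So (15), read as a decomposition by the first step, shows that $S_{N,K}(q^uc)$ is the total weight of $N$-step paths from $(K+u,u)$ that end on the diagonal.

In particular, $m^\varepsilon_{\lambda_r+p-r,\,p-s}(q^{s-1}c)$ is the total weight of the paths from $O_s$ to $O'_r$, where
$$O_s=(2p-1+\varepsilon-s,\ s-1),\qquad O'_r=(x_r,x_r),\qquad x_r=2p-1+\varepsilon-r+\lambda_r.$$

**Step 3: the determinant.** Iterating (14), $m^\varepsilon_{n,p-s}(q^{s-1}c)$ equals $m^\varepsilon_{n,p-s}(c)$ plus a combination of the $m^\varepsilon_{n,k}(c)$ with $p-s<k\le p-1$. The coefficients do not depend on $n$. Column operations therefore give
$$\mathcal M_\lambda^\varepsilon=\det\big(m^\varepsilon_{\lambda_r+p-r,\;p-s}(q^{s-1}c)\big)_{r,s=1}^p .$$

The sources $O_s$ lie on one antidiagonal, with $O_p$ nearest the diagonal. Vertex-disjoint paths keep their order on successive antidiagonals. A path can reach the diagonal only after all paths nearer to it have ended. Hence a disjoint family must join $O_r$ to $O'_r$ for every $r$. By the Lindström–Gessel–Viennot lemma, $\mathcal M_\lambda^\varepsilon$ is the total weight of these families.

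The $r$th path has $\lambda_r$ east steps, and the $s$th of them starts at $x=\kappa(r,s)$. Let $T(r,s)$ be its height. The constraints on the path say that row $r$ of $T$ is weakly increasing and that $r-1\le T(r,s)\le\kappa(r,s)$.

On the line $x=\kappa(r,s)$, path $r$ leaves at height $T(r,s)$, and path $r+1$ arrives at height $T(r+1,s)$ if $s\le\lambda_{r+1}$. So the paths are disjoint exactly when the columns of $T$ increase strictly. For such $T$, the bound $T(r,s)\ge r-1$ follows from $T\ge0$.

The families thus correspond to the tableaux in the theorem. Each has denominator $\prod_\square(1-Eq^{\kappa(\square)})$ and the stated numerator. ∎

## 7. Two consequences of Theorem 3

### Conjecture 1 and Cho's results

Substitute $(a,b,c,d;q)\to(-1,-q,t_1,t_2;q^2)$. Then $aC_k$ and $aA_k$ become the values at $K=2k$ and $K=2k+1$ of
$$\frac{(1-q^K)(1+t_1q^{K-1})(1+t_2q^{K-1})(1-t_1t_2q^{K-2})}{(1-t_1t_2q^{2K-3})(1-t_1t_2q^{2K-1})}.$$
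These are the recurrence coefficients of the Askey–Wilson polynomials with parameters $\pm\sqrt{t_1},\pm\sqrt{t_2}$ and base $q$. By (13), the $S_{N,K}$ are their mixed moments.

The factor contributed by a cell with $T(\square)=u$ and $\kappa(\square)-u=K$ becomes
$$(1-q)\,[K+1]\,(1+t_1q^{2u})(1+t_2q^K).$$
So (15) becomes Cho's recurrence, and the case $p=1$, $\varepsilon=0$ of Theorem 3 gives Conjecture 1.

Cho's multivariate moments are, up to powers of $1-q$, the minors of $(S_{N,K})$ that use an initial set of columns. Sorting rows and columns by parity, each is zero or of the form $\pm\mathcal M^0_\mu\mathcal M^1_\nu$. The positivity of their numerators up to sign therefore also follows from Theorem 3.

### The leading part of Rains's conjecture

Define the exclusion-process parameters $\alpha,\beta,\gamma,\delta$ by
$$(1+a)(1+c)=\frac{1-q}{\alpha},\quad ac=-\frac\gamma\alpha,\quad (1+b)(1+d)=\frac{1-q}\beta,\quad bd=-\frac\delta\beta .$$
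Take the Askey–Wilson polynomials with parameters $(a/\sqrt\xi,\,b\sqrt\xi,\,c/\sqrt\xi,\,d\sqrt\xi)$. Make them monic in the variable $(1+\xi+\sqrt\xi X)/(1-q)$, and let $Z_{n,k}$ be their mixed moments in that variable. With $\kappa$ as in Theorem 3 for $\varepsilon=0$, put
$$\widetilde K_\lambda(\alpha,\beta,\gamma,\delta)=\det\big(Z_{\lambda_r+p-r,\,p-s}\big)_{r,s=1}^p\ \prod_{\square\in\lambda}\big(\alpha\beta-\gamma\delta q^{\kappa(\square)}\big).$$

Rains conjectured that the numerator of this determinant has nonnegative coefficients in $\alpha,\beta,\gamma,\delta,\xi,q$ [CW, Conjecture 4.4]. This is known for one row [CMW], for one column [CKK], and for $(\xi,q)=(1,0)$ and $(1,1)$ [CKKLLS]. We do not prove the full conjecture. We prove positivity of the part of highest degree in $(\alpha,\gamma)$, for all $\lambda$, $\xi$ and $q$.

**Corollary 5.** *With $T$ ranging over the tableaux of Theorem 3 for $\varepsilon=0$,*
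$$\lim_{t\to\infty}t^{-|\lambda|}\widetilde K_\lambda(t\alpha,\beta,t\gamma,\delta)=\sum_T\prod_{\square\in\lambda}\omega_{\kappa(\square)-T(\square),\,T(\square)},$$
*where*
$$\omega_{2k,u}=(\xi\alpha+q^u\gamma)\big(q^k+[k](\beta+q^k\delta)\big),\qquad \omega_{2k+1,u}=[k+1](\alpha+q^u\gamma)(\beta+\xi q^k\delta).$$

*Proof.* As $t\to\infty$, the pair $\{a,c\}$ tends to $\{-1,\gamma/\alpha\}$, while $b$, $d$ and $E=\gamma\delta/(\alpha\beta)$ stay fixed. By Theorem 1 the denominators of the $Z_{n,k}$ do not change, so we may pass to the limit.

In the limit one Askey–Wilson parameter is $-1/\sqrt\xi$. With $\varphi$ attached to this parameter, the variable $(1+\xi+\sqrt\xi X)/(1-q)$ equals $\xi\varphi/(1-q)$. So Theorem 3 applies with parameters
$$\Big(-\frac1{\sqrt\xi},\ \ b\sqrt\xi,\ \ \frac{\gamma}{\alpha\sqrt\xi},\ \ d\sqrt\xi\Big),$$
and each weight is multiplied by $\alpha\beta\xi/(1-q)$. Since
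$$\beta(1+bq^k)(1+dq^k)=(1-q)\big(q^k+[k](\beta+q^k\delta)\big),$$
the resulting weights are the $\omega_{K,u}$. ∎
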